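\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathcal X}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\bn}{\mathbf n}
\newcommand{\be}{\mathbf e}
\newcommand{\tl}{\tau^*_{\rm lin}}
\newcommand{\tU}{\overline\tau}
\newcommand{\tL}{\underline\tau}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Erlang's Loss Formula Gives the Linear Storage--Latency Tradeoff of Large Interference Networks with Minimal Transmitter Caches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the minimum normalized delivery time (NDT) of a wireless interference network in which all $N_T$ transmitters and $N_R$ receivers have caches. In general it has been known only up to a large multiplicative gap. When the transmitters together hold at most one copy of the library, we determine the minimum NDT of linear schemes to within a factor $(N_T+1)/(N_T-1)$, for every $N_R$ and all feasible cache sizes. A linear scheme may code within files and use symbol extensions of any length. The bounds meet as the network grows. If the transmitters hold exactly one copy and $N_R/N_T\to\lambda$, the limit is a polygon whose corners are given by Erlang's loss formula with load $\lambda$. For larger transmitter caches we show that, up to an additive $2/N_T$, cooperation gains no more than removing $N_T-1$ receivers would. In the achievable scheme each receiver caches the aligned interference that it will observe. The converse is a rank inequality for Vandermonde combinations of the precoders. The achievability result also holds in the information-theoretic model, while the converse is proved for linear schemes only.
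\end{abstract}

\begin{IEEEkeywords}
Coded caching, interference alignment, normalized delivery time, regenerating codes.
\end{IEEEkeywords}

\section{Introduction}

Caches help a wireless network in two ways. At the receivers they allow one transmission to serve several different requests \cite{MN}. For a single shared link, the resulting tradeoff is known exactly when the cached content is uncoded \cite{WTP,YMA}. At the transmitters they allow interference to be aligned or neutralized \cite{MNic}. The latency of such networks is measured by the normalized delivery time (NDT), which is known within a factor of 2 when only the transmitters have caches \cite{STS}.

Much less is known when both sides have caches. Naderializadeh, Maddah-Ali and Avestimehr \cite{NMA} treated one-shot linear delivery, within a factor of 2. Xu, Tao and Liu \cite{XTL} combined coded multicasting, alignment and neutralization. Their multiplicative gap is 2 for $N_T\ge N_R$. For $N_T<N_R$ it is 12 if the transmitters can jointly store the library, and $(N_T+N_R-1)/N_T$ if they cannot. Hachem, Niesen and Diggavi \cite{HND} proved a gap of 13.5 against unrestricted schemes. Their scheme stores a single copy of the library across the transmitters, so this smallest transmitter cache is already optimal up to a constant. Further schemes appear in \cite{HND2,RTG}.

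These results do not say what the tradeoff is, even for a single copy. They also leave open whether the known way of combining multicasting with alignment is the right one. This paper answers both questions for linear schemes in large networks. The contributions are as follows.

$\bullet$ \emph{Caching aligned interference.} A receiver can cancel $N_T$ aligned symbols by storing one combination of them. We build a placement on this observation that needs no knowledge of the channel or the demands. The delivery is designed for a convenient virtual channel, which the fading channel then simulates.

$\bullet$ \emph{A matching lower bound.} For at most one copy of the library at the transmitters, no linear scheme improves on ours by more than a factor $(N_T+1)/(N_T-1)$. For arbitrary transmitter caches, a similar bound holds with $N_T-1$ fewer receivers.

$\bullet$ \emph{The exact tradeoff of large networks.} With one copy, $N_R/N_T\to\lambda$ and receiver caches of order $1/N_T$, the minimum linear NDT converges to an explicit polygon. Its corners are given by Erlang's loss formula.

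The numbers that describe both bounds are the parameters of the cascade and Moulin regenerating codes \cite{EM,DLW}. Those codes were recently shown to be optimal among linear codes \cite{Lin}. Section~\ref{sec:disc} describes this connection and the ideas taken from earlier work.

Section~\ref{sec:model} gives the model and Section~\ref{sec:main} the results. Sections~\ref{sec:place} and~\ref{sec:deliver} present the placement and the delivery. Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:concl} concludes.

Notations: $[n]=\{1,\dots,n\}$, and $\mathbf 1[\cdot]$ is an indicator. We abbreviate $M=N_T$, $K=N_R$ and $a=M-1$.

\section{System Description and Performance Metric}\label{sec:model}

\subsection{System Description}

We use the model of \cite{XTL}. There are $M\ge2$ transmitters and $K\ge2$ receivers, each with one antenna. In slot $t$, receiver $q$ observes
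\[
Y_q(t)=\sum_{p=1}^{M}h_{qp}(t)X_p(t)+Z_q(t).
\]
The coefficients $h_{qp}(t)$ are i.i.d.\ with a continuous distribution and are known to all nodes during delivery. The noise is $\mathcal{CN}(0,1)$, and each transmitter has power $P$.

The library has $L\ge K$ independent files $W_1,\dots,W_L$ of $F$ bits each. Before the demands and the channel are known, each transmitter stores at most $\mu_TLF$ bits and each receiver at most $\mu_RLF$ bits. As in \cite{XTL}, caches may code within a file but not across files. Receiver $q$ then requests file $d_q$. Each transmitter sends $T$ symbols computed from its cache, and each receiver must decode with vanishing error probability as $F\to\infty$. The cache sizes are feasible if $\mu_R+M\mu_T\ge1$.

\subsection{Performance Metric}

\begin{definition}[\cite{STS,XTL}]
The NDT of a scheme is $\lim_{P\to\infty}\limsup_{F\to\infty}T\log P/F$ for the worst demand. Its infimum over all schemes is $\tau^*(\mu_R,\mu_T)$.
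\end{definition}

\begin{definition}[Linear NDT]\label{def:lin}
In a linear scheme each file is a vector $W_i\in\C^F$. Transmitter $p$ stores $\Phi_{p,i}W_i$ and receiver $q$ stores $\Psi_{q,i}W_i$ for every $i$, where the fixed matrices satisfy
\[
\sum_i\rank\Phi_{p,i}\le\mu_TLF,\qquad \sum_i\rank\Psi_{q,i}\le\mu_RLF.
\]
The signal $X_p\in\C^T$ is a linear function of the cache of transmitter $p$. Its coefficients may depend on the demands and on all channel coefficients. For every demand and almost every channel, $W_{d_q}$ must be a linear function of the cache and the noiseless signal of receiver $q$. The infimum of $T/F$ over all linear schemes is $\tl(\mu_R,\mu_T)$.
\end{definition}

There is no bound on $F$ or $T$, so asymptotic alignment, neutralization and coded placement are all allowed. The general schemes of \cite{NMA,XTL,HND} become linear schemes with the same NDT when XOR is replaced by addition.

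\section{Main Results}\label{sec:main}

\subsection{General Results}

For an integer $n\ge2$ and $0\le s\le n-1$, put
\begin{equation}\label{eq:ab}
e_s=\binom{n-1}{s},\quad
\alpha_s=\sum_{m=0}^{s}a^{s-m}e_m,\quad
\beta_s=\frac1{n-1}\sum_{m=0}^{s}m\,a^{s-m}e_m,\quad
f_s=\alpha_s+\alpha_{s-1},
\end{equation}
with $\alpha_{-1}=\beta_{-1}=e_n=0$. Define two sequences of points,
\begin{equation}\label{eq:points}
(\mu_s,\tau_s)=\frac{(\alpha_{s-1},\ \alpha_s+e_{s+1}/M)}{\alpha_s+\alpha_{s-1}},\qquad
(\mu'_s,\tau'_s)=\frac{(\beta_s,\ \alpha_s+e_{s+1}/M)}{\alpha_s+\beta_s}.
\end{equation}
Both $\mu_s$ and $\mu'_s$ increase strictly from 0 (Appendix B).

Let $\tU_n(\mu)$ be the piecewise linear function through the points $(\mu_s,\tau_s)$ and $(1,0)$. For $s\in[n-1]$, let $\ell_s(\mu)$ be the affine function through $(\mu'_{s-1},\tau'_{s-1})$ and $(\mu'_s,\tau'_s)$, and let
\[
\tL_n(\mu)=\max\{1-\mu,\ \ell_1(\mu),\dots,\ell_{n-1}(\mu)\}.
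\]
For feasible cache sizes with $\mu_T>0$, write
\begin{equation}\label{eq:theta}
\theta=\min\{1,N_T\mu_T\},\qquad \mu=\frac{\mu_R+\theta-1}{\theta}\in[0,1].
\end{equation}
If $\mu_T\ge1/N_T$, then $\theta=1$ and $\mu=\mu_R$.

\begin{theorem}[Achievable NDT]\label{thm:ach}
Both $\tau^*(\mu_R,\mu_T)$ and $\tl(\mu_R,\mu_T)$ are at most $\theta\,\tU_{N_R}(\mu)$.
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:low}
\begin{enumerate}
\item If $\mu_T\le1/N_T$, then $\tl(\mu_R,\mu_T)\ge\theta\,\tL_{N_R}(\mu)$.
\item If $N_R>N_T$, then $\tl(\mu_R,\mu_T)\ge\tL_{N_R-N_T+1}(\mu_R)$ for every $\mu_T$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:ach} is proved in Sections~\ref{sec:place} and~\ref{sec:deliver}, and Theorem~\ref{thm:low} in Section~\ref{sec:lower}. The next two statements compare the bounds. They are proved in Appendices B and C.

\begin{corollary}[Gap]\label{cor:gap}
For all $n\ge2$ and $\mu\in[0,1]$,
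\[
\tU_n(\mu)\le\tL_n(\mu)+\frac2{N_T},\qquad
\tU_n(\mu)\le\frac{N_T+1}{N_T-1}\,\tL_n(\mu).
\]
Hence, for $\mu_T\le1/N_T$, the NDT of Theorem~\ref{thm:ach} is within a factor $(N_T+1)/(N_T-1)$ of $\tl$. It equals $\tl$ if, in addition, $\mu\le1/(N_T+N_R-1)$ or $\mu\ge\mu_{N_R-1}$. For $\mu_T\ge1/N_T$ and $N_R>N_T$,
\begin{equation}\label{eq:coop}
\tU_{N_R-N_T+1}(\mu_R)-\frac2{N_T}\ \le\ \tl(\mu_R,\mu_T)\ \le\ \tU_{N_R}(\mu_R).
\end{equation}
\end{corollary}

Erlang's loss formula for $s$ servers and load $\lambda>0$ is
\[
E_s(\lambda)=\frac{\lambda^s/s!}{\sum_{m=0}^s\lambda^m/m!}.
\]
It decreases from 1 to 0 as $s$ grows. Let $\Theta_\lambda(\nu)$ equal 1 for $\nu\ge1$, and on $[0,1)$ let it be the piecewise linear function through the points
\[
\Big(1-E_s(\lambda),\ \frac1{1-E_{s+1}(\lambda)}\Big),\qquad s=0,1,2,\dots
\]

\begin{theorem}[Exact tradeoff of large networks]\label{thm:erlang}
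Let $N_T\to\infty$ with $N_R/N_T\to\lambda\in(0,\infty)$ and $N_T\mu_R\to\nu\in[0,\infty)$. If $\mu_T=1/N_T$, then
\[
\tl(\mu_R,\mu_T)\longrightarrow\Theta_\lambda(\nu).
\]
If $\lambda>1$ and $\mu_T\ge1/N_T$ is arbitrary, then every limit point of $\tl$ lies between $\Theta_{\lambda-1}(\nu)$ and $\Theta_\lambda(\nu)$.
\end{theorem}

\subsection{Special Cases}

\subsubsection{Interference-free delivery}
For $n=K$, the last corner is $\mu_{K-1}=(M^{K-1}-1)/(M^K-1)<1/M$. From there on, Theorem~\ref{thm:ach} gives the NDT $1-\mu_R$. This is optimal among all schemes, because $\tau^*\ge1-\mu_R$ \cite[Theorem 2]{XTL}. Thus $\tau^*=1-\mu_R$ whenever $\mu_T,\mu_R\ge1/N_T$, and Theorem~\ref{thm:erlang} describes the range of receiver caches in which interference still costs time.

\subsubsection{Small networks}
For $N_R=2$ and $\mu_T\le1/N_T$, the two exact ranges in Corollary~\ref{cor:gap} cover all $\mu$. In the $3\times3$ network with $\mu_T=1/3$, the corners are $(0,5/3)$, $(1/5,13/15)$ and $(4/13,9/13)$. At the last two cache sizes, the scheme of \cite{XTL} has NDT $17/15$ and $11/13$.

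\subsubsection{Large square networks}
For $\lambda=1$, the first corners of $\Theta_1$ are $(0,2)$, $(1/2,5/4)$, $(4/5,16/15)$ and $(15/16,65/64)$. The scheme of \cite{HND} tends to $2-\nu/2$ for $\nu\le1$. The known combination of multicasting and alignment therefore remains suboptimal in the limit.

\section{File Splitting and Cache Placement}\label{sec:place}

In this section and the next, $n=K$ in \eqref{eq:ab}. We fix $s\in\{0,\dots,K-1\}$ and construct the corner $(\mu_s,\tau_s)$ with $\mu_T=1/M$.

Symbols are indexed by words $\sigma\in\{0,1,\dots,a\}^K$, with one letter for each receiver. Let $z(\sigma)$ be the number of zeros in $\sigma$, and $z_q(\sigma)$ the number of zeros outside position $q$. Write $\sigma^{q\to l}$ for $\sigma$ with its $q$th letter replaced by $l$. Let $\E_s$ be the space of complex functions on words that vanish where $z(\sigma)>s$. For $q\in[K]$, $p\in[M]$ and $l\in[a]$, define the operators
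\begin{align*}
(G_{qp}w)(\sigma)&=w(\sigma)+\mathbf 1[\sigma_q=p]\,w(\sigma^{q\to0}),\\
(\partial_{ql}w)(\sigma)&=\mathbf 1[\sigma_q=0]\,w(\sigma^{q\to l}).
\end{align*}
Operators with different first indices act on different letters, so they commute. Also $(G_{qp}-I)(G_{qp'}-I)=0$ for all $p,p'$. Hence the $G_{qp}$ are commuting invertible operators. They preserve each $\E_s$, while $\partial_{ql}$ maps $\E_s$ into $\E_{s+1}$.

A \emph{packet} is a tuple $w=(w_1,\dots,w_M)\in\E_s^M$. Define
\[
v_q(w)=\text{the restriction of }\sum_{p=1}^MG_{qp}w_p\text{ to }\{\sigma:z_q(\sigma)\le s-1\}.
\]
Count words by their letter in position $q$ and their number of zeros elsewhere. With $c=Ma^{K-s}$, this gives
\begin{equation}\label{eq:count}
M\dim\E_s=cf_s,\qquad
|\{\sigma:z_q(\sigma)\le s-1\}|=c\,\alpha_{s-1},\qquad
a\dim\E_{s+1}=c\Big(\alpha_s+\frac{e_{s+1}}M\Big).
\end{equation}

Let $Q$ be a large integer. A file consists of vectors $w_p[\bn]\in\E_s$, indexed by $p\in[M]$ and $\bn\in\{0,\dots,Q-1\}^{K\times M}$. We set $w_p[\bn]=0$ for all other integer arrays $\bn$. Let $\be_{qp}$ be the unit array in position $(q,p)$. For $\bn\in\mathcal N=\{0,\dots,Q\}^{K\times M}$, define the packet
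\begin{equation}\label{eq:view}
w^{(q)}[\bn]=\big(w_p[\bn-\be_{qp}]\big)_{p\in[M]}.
\end{equation}

The placement is the same for every file. Transmitter $p$ stores all $w_p[\bn]$. Receiver $q$ stores $v_q(w^{(q)}[\bn])$ for all $\bn\in\mathcal N$. By \eqref{eq:count}, the normalized cache sizes are $1/M$ and $(1+1/Q)^{KM}\mu_s$.

\section{Delivery Scheme}\label{sec:deliver}

\subsection{Delivery over a Virtual Channel}

We first suppose that the link from transmitter $p$ to receiver $q$ applies the operator $G_{qp}$.

\begin{lemma}\label{lem:virtual}
Let $w_j=(w_{j,p})_{p\in[M]}$, $j\in[K]$, be packets. For $l\in[a]$, put
\[
x_p^l=\sum_{j=1}^K\partial_{jl}w_{j,p}\in\E_{s+1},\qquad y_q^l=\sum_{p=1}^MG_{qp}x_p^l.
\]
Then $w_q$ is a linear function of $(y_q^l)_{l\in[a]}$ and $(v_q(w_j))_{j\in[K]}$.
\end{lemma}

\begin{proof}
Consider the words with $z_q(\sigma)\le s$. For $j\ne q$, the contribution of $w_j$ to $y_q^l$ is $\partial_{jl}\sum_pG_{qp}w_{j,p}$. It vanishes at $\sigma$ unless $\sigma_j=0$. In that case $z_q(\sigma^{j\to l})\le s-1$, and the contribution is the known value $v_q(w_j)(\sigma^{j\to l})$. Subtracting these values leaves
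\[
\sum_p(G_{qp}\partial_{ql}w_{q,p})(\sigma)=
\begin{cases}
\sum_pw_{q,p}(\sigma^{q\to l}),&\sigma_q=0,\\
w_{q,\sigma_q}(\sigma^{q\to l}),&\sigma_q\in[a].
\end{cases}
\]
As $l$ and $\sigma_q$ vary, these values determine all $M$ components of $w_q$ at every word with $z(\sigma)\le s$ and $\sigma_q\ne0$.

Now let $z(\sigma)\le s$ and $\sigma_q=0$, so that $z_q(\sigma)\le s-1$. For $p\in[a]$,
\[
v_q(w_q)(\sigma^{q\to p})=\sum_{p'}w_{q,p'}(\sigma^{q\to p})+w_{q,p}(\sigma).
\]
The sum is already known, so this gives $w_{q,p}(\sigma)$. Finally, $v_q(w_q)(\sigma)=\sum_pw_{q,p}(\sigma)$ gives $w_{q,M}(\sigma)$.
\end{proof}

\subsection{Simulating the Virtual Channel}

Let $w_{j,p}[\bn]$ be the vectors of the file requested by receiver $j$. Transmitter $p$ computes $x_p^l[\bn]=\sum_j\partial_{jl}w_{j,p}[\bn]$. Write
\[
h(t)^{\bn}=\prod_{q,p}h_{qp}(t)^{n_{qp}},\qquad G^{\bn}=\prod_{q,p}G_{qp}^{n_{qp}}.
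\]
Each pair $(l,\sigma)$ with $l\in[a]$ and $z(\sigma)\le s+1$ gets its own block of $|\mathcal N|$ slots. In this block, transmitter $p$ sends
\[
X_p(t)=\sum_{\bn}h(t)^{\bn}\,\big(G^{-\bn}x_p^l[\bn]\big)(\sigma).
\]
Because the $G_{qp}$ commute, the noiseless signal at receiver $q$ is
\[
\sum_ph_{qp}(t)X_p(t)=\sum_{\bn\in\mathcal N}h(t)^{\bn}\Big(G^{-\bn}\sum_pG_{qp}\,x_p^l[\bn-\be_{qp}]\Big)(\sigma).
\]
The determinant of the square matrix $(h(t)^{\bn})_{t,\bn}$ is a nonzero polynomial in the channel coefficients. It is therefore nonzero almost surely, and the receiver can recover the coefficient of every monomial. Collecting the blocks and applying $G^{\bn}$, it obtains $\sum_pG_{qp}x_p^l[\bn-\be_{qp}]$.

This is the output $y_q^l$ of Lemma~\ref{lem:virtual} for the packets $w_j^{(q)}[\bn]$ of \eqref{eq:view}. The receiver has cached $v_q$ of these packets, so it recovers $w_q^{(q)}[\bn]$. As $\bn$ ranges over $\mathcal N$, these packets contain its whole file. By \eqref{eq:count}, $T/F=(1+1/Q)^{KM}\tau_s$.

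\subsection{Noise and Memory Sharing}

For the noisy channel, repeat the linear scheme over many rounds. Split each file into equal messages, one for each symbol position. Encode each message across the rounds with symbols from a square of $\lfloor\sqrt P\rfloor^2$ Gaussian integers of modulus $O(\sqrt P)$. A transmitter stores the messages of its own positions. Each value cached by a receiver is a sum of at most $M+1$ code symbols, so it takes $\log P+O(1)$ bits.

Fix $\epsilon>0$. There is a constant that bounds all precoding and decoding coefficients of a round with probability at least $1-\epsilon$. In the other rounds the transmitters stay silent. Scaling the signals by a constant independent of $P$ meets the power constraint. In each active round, the linear decoder returns every symbol with additive Gaussian noise of bounded variance. Thus each position is, at every receiver, a memoryless channel with mutual information at least $(1-\epsilon)\log P-O(1)$, which random codes achieve. As $P\to\infty$, the NDT and the receiver cache size exceed those of the linear scheme by a factor of at most $1/(1-\epsilon)$.

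The scheme with $s=0$ uses no receiver cache. Serving a small part of each file with it removes the excess cache caused by $Q$ and $\epsilon$, at a cost that vanishes as $Q\to\infty$ and $\epsilon\to0$. Splitting files between adjacent corners then gives $\tU_K(\mu)$ at $\mu_T=1/M$. In general, store a fraction $1-\theta$ of each file at all receivers and apply this scheme to the rest. The cache sizes are $\theta/M\le\mu_T$ and $1-\theta+\theta\mu=\mu_R$, and the NDT is $\theta\,\tU_K(\mu)$. This proves Theorem~\ref{thm:ach}.

\section{Discussion on the Achievable Scheme}\label{sec:disc}

\subsection{On the Remaining Gap}

The gap in Corollary~\ref{cor:gap} comes only from placing the caches before the demands are known. Consider the variant in which distinct demands are announced in advance, the transmitters hold disjoint $1/M$ parts of each file, and every receiver may store a fraction $\mu_R$ of \emph{each} file. The minimum linear NDT of this variant is exactly $\tL_K(\mu_R)$, for all $M$ and $K$.

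The converse is the proof in Section~\ref{sec:lower}, without averaging over demands. For achievability, let the packets of receiver $j$ be supported on words with $\sigma_j\ne0$. They then have $c\alpha_s$ symbols, which the first step of Lemma~\ref{lem:virtual} decodes. Receiver $q\ne j$ needs $v_q(w_j)$ only at words with $\sigma_j\ne0$, and there are $c\beta_s$ of these. Add to each packet $c\beta_s$ further symbols that receiver $j$ stores itself. This achieves $(\mu'_s,\tau'_s)$, and memory sharing achieves the rest of the curve.

\subsection{On the Relation to Earlier Work}

In the general schemes of \cite{NMA,XTL,HND}, a receiver cancels a symbol from its cache only if it stores that symbol. Here it stores sums over all transmitters. Monomial precoding is due to Cadambe and Jafar \cite{CJ}, and Niesen and Whiting \cite{NW} used monomial alignment to deliver integer combinations. The twist by $G^{-\bn}$ is the standard fact that the regular representation of a group absorbs any other representation under tensor product. Indexing symbols by one letter per node follows storage codes such as those of Ye and Barg \cite{YB}.

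Interference alignment has long been used to construct regenerating codes \cite{SR,SRKR}. Here the parameters of such codes reappear in a wireless problem: $\alpha_s$ and $\beta_s$ are the storage and the repair bandwidth of the mode-$s$ cascade code with $k=n-1$ and $d=k+a$ \cite{EM,DLW}. Prakash and Krishnan \cite{PK} proved the linear converse for $d=k$ by counting repair data over a chain of nested subspaces, an idea that we also use. Tian \cite{Tian} extended their bound to nonlinear codes, and \cite{Lin} proves the linear converse for all parameters. Lemma~\ref{lem:rank} below has the same extreme points as that converse and should be regarded as a relative of it. The second part of Theorem~\ref{thm:low} is especially close. Our proof is self-contained.

\section{Lower Bound of the Minimum NDT}\label{sec:lower}

The proof uses three properties of a linear scheme. A receiver's filter passes its own signal. It passes no more of any other signal than the cache can cancel. And on the signal of any one transmitter it has a small kernel. We apply these properties to a chain of subspaces that measures how many users share each signal dimension.

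\subsection{A Rank Inequality}

Let $J$ be a set of $n\ge2$ users. For $j\in J$, let $A_j:D_j\to\X$ and $B_j:\X\to D'_j$ be linear maps of finite-dimensional spaces, with $B_jA_j$ injective. For $I\subseteq J$ and distinct scalars $u=(u_i)_{i\in I}$, define on $\bigoplus_{i\in I}D_i$ the maps
\[
S_e(x)=\sum_{i\in I}u_i^{\,e}A_ix_i,\qquad e\ge0.
\]
Let $\K_r(I,u)$ be the common kernel of $S_0,\dots,S_{r-1}$, which is the whole space for $r=0$. For $r\ge1$, let
\[
\X_r(I,u)=S_{r-1}\big(\K_{r-1}(I,u)\big).
\]
Fix distinct scalars $t=(t_j)_{j\in J}$, and put
\begin{equation}\label{eq:flag}
\X_r^j=\X_r\big(J\setminus\{j\},\,u^{(j)}\big),\qquad u^{(j)}_i=\frac1{t_i-t_j}.
\end{equation}
For weights $\omega_1,\omega_2,\dots$, write $\Omega(N)=\omega_1+\dots+\omega_N$ and
\[
\varphi(N)=(n-N)\Omega(N)-aN\,\Omega(N-1)+N(N-1).
\]

\begin{lemma}\label{lem:rank}
Suppose that $0\le\omega_r\le1/M$ for all $r$, that $\omega_r=0$ for $r>n$, and that $\varphi(N)\ge\gamma N$ for $N\in[n]$. Then
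\begin{equation}\label{eq:rank}
\gamma\sum_j\dim D_j\ \le\ \sum_{j}\sum_{i\ne j}\rank(B_jA_i)+\sum_j\sum_{r=1}^n\omega_r\big(\dim\X_r^j-M\dim B_j\X_r^j\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $\K_r=\K_r(J,t)$, and let $\pi_j$ be the projection onto $D_j$. Define
\[
\rho_r=\dim\X_r(J,t)=\dim\K_{r-1}-\dim\K_r,\qquad k_r^j=\dim\pi_j\K_r,\qquad g_r^j=\dim B_j\X_r^j.
\]
Let $tx=(t_jx_j)_j$, so that $S_e(tx)=S_{e+1}(x)$.

\emph{Step 1: the profile.} If $x\in\K_r$ and $r\ge1$, then $tx\in\K_{r-1}$ and $S_{r-1}(tx)=S_r(x)$. Hence $m_N=\rho_N-\rho_{N+1}$ is nonnegative. Also $\K_n=0$, because the Vandermonde matrix is invertible and each $A_j$ is injective. Therefore $m_N=0$ for $N>n$, and
\begin{equation}\label{eq:profile}
\rho_r=\sum_{N\ge r}m_N,\qquad \dim\K_r=\sum_{N>r}(N-r)m_N,\qquad \sum_jk_0^j=\sum_j\dim D_j=\sum_NNm_N.
\end{equation}
Informally, $m_N$ counts the dimensions shared by $N$ users.

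\emph{Step 2: the projections are large.} Let $r\ge1$. The space $\mathcal P=\bigoplus_j\pi_j\K_r$ contains $\K_r$ and is closed under $x\mapsto tx$. The map $(S_0,\dots,S_{r-1})$ on $\mathcal P$ has kernel $\K_r$. For $x\in\K_r$ and $b\in[r]$, the image of $t^bx$ starts with $r-b$ zero components, followed by $S_r(x)$. By triangularity the map has rank at least $r\rho_{r+1}$. Thus
\begin{equation}\label{eq:sym}
\sum_jk_r^j\ \ge\ \dim\K_r+r\rho_{r+1}=\sum_{N>r}Nm_N.
\end{equation}

\emph{Step 3: removing user $j$.} For $r\ge1$, we have $x\in\K_r$ if and only if $\sum_i(t_i-t_j)^eA_ix_i=0$ for $0\le e<r$. Put $u=u^{(j)}$ and $y_i=(t_i-t_j)^{r-1}x_i$ for $i\ne j$. The conditions become
\[
\sum_{i\ne j}u_i^{\,e}A_iy_i=0\quad(0\le e\le r-2),\qquad \sum_{i\ne j}u_i^{\,r-1}A_iy_i=-A_jx_j.
\]
So $A_j\pi_j\K_r\subseteq\X_r^j$. Moreover, the elements of $\K_r$ with $x_j=0$ correspond bijectively to $\K_r(J\setminus\{j\},u)$. The latter space therefore has dimension $\dim\K_r-k_r^j$, which is also true for $r=0$. Since $B_jA_j$ is injective, we get
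\begin{equation}\label{eq:remove}
g_r^j\ge k_r^j,\qquad \dim\X_r^j=\rho_r-k_{r-1}^j+k_r^j.
\end{equation}

\emph{Step 4: the interference budget.} For $(J\setminus\{j\},u)$, consider the map $y\mapsto(B_jS_e(y))_{0\le e<n}$. It depends on $y$ only through $(B_jA_iy_i)_{i\ne j}$. On $\K_{r-1}(J\setminus\{j\},u)$ its first $r-1$ components vanish, and the next one ranges over $B_j\X_r^j$. Bounding its rank from both sides gives
\begin{equation}\label{eq:budget}
\sum_{r=1}^ng_r^j\ \le\ \sum_{i\ne j}\rank(B_jA_i).
\end{equation}

\emph{Step 5: summation.} By \eqref{eq:budget}, \eqref{eq:remove} and $M\omega_r\le1$, the right side of \eqref{eq:rank} is at least
\begin{align*}
&\sum_j\sum_{r=1}^n\Big[(1-M\omega_r)k_r^j+\omega_r(\rho_r-k_{r-1}^j+k_r^j)\Big]\\
&\qquad=n\sum_{r}\omega_r\rho_r-\omega_1\sum_jk_0^j+\sum_{r=1}^n(1-a\omega_r-\omega_{r+1})\sum_jk_r^j.
\end{align*}
The coefficients $1-a\omega_r-\omega_{r+1}$ are nonnegative. By \eqref{eq:profile} and \eqref{eq:sym}, the expression is at least
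\[
\sum_Nm_N\Big[n\Omega(N)-N\omega_1+N\sum_{r=1}^{N-1}(1-a\omega_r-\omega_{r+1})\Big]=\sum_Nm_N\varphi(N).
\]
This is at least $\gamma\sum_NNm_N=\gamma\sum_j\dim D_j$.
\end{proof}

The following lemma, proved in Appendix A, supplies the weights.

\begin{lemma}\label{lem:weights}
For each $s\in[n-1]$ there are $\gamma>0$ and weights $1/M\ge\omega_1\ge\dots\ge\omega_s>0$, with $\omega_r=0$ for $r>s$, such that $\varphi(N)\ge\gamma N$ for $N\in[n]$. With $\Omega=\Omega(s)$, they satisfy
\begin{gather}
(n-1)\beta_r+\Omega\,e_{r+1}=\gamma\alpha_r\qquad\text{for } r\in\{s-1,s\},\label{eq:tight}\\
\frac1\Omega\le\frac as+\frac n{s(s+1)}.\label{eq:Omega}
\end{gather}
\end{lemma}

By \eqref{eq:points} and \eqref{eq:tight},
\begin{equation}\label{eq:line}
\ell_s(\mu)=1-\mu+\frac{\gamma(1-\mu)-(n-1)\mu}{M\Omega}.
\end{equation}

\subsection{Lower Bound for $\mu_T\le1/N_T$}

Fix a linear scheme, and put $\tau=T/F$. Choose a channel realization at which it decodes every demand and at which, in each slot, all square submatrices of the channel matrix are invertible. Let
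\[
C_{q,i}=\ker\Psi_{q,i},\qquad c_{q,i}=\dim C_{q,i},\qquad U_i=\bigoplus_p\operatorname{im}\Phi_{p,i},
\]
and let $\Phi_i=(\Phi_{p,i})_p:\C^F\to U_i$. The cache constraints give
\begin{equation}\label{eq:avg}
\frac1L\sum_ic_{q,i}\ge(1-\mu_R)F,\qquad \frac1L\sum_i\dim U_i\le M\mu_TF.
\end{equation}

Take distinct demands $d_1,\dots,d_K$, and set all other files to zero. Let $\X=(\C^T)^M$ be the space of transmitted signals, with one summand for each transmitter. The precoders give maps $\tilde A_j:U_{d_j}\to\X$ that are block diagonal over the transmitters. Let $H_q:\X\to\C^T$ be the channel to receiver $q$. Let $\Gamma_q:\C^T\to C_{q,d_q}$ be the part of its decoder that acts on the received signal, followed by a projection onto $C_{q,d_q}$. Put $B_q=\Gamma_qH_q$.

Apply the decoder to a library whose only nonzero file is $W_{d_j}=w\in C_{q,d_j}$. The cache of receiver $q$ is then zero, so
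\begin{equation}\label{eq:decode}
B_q\tilde A_j\Phi_{d_j}w=\mathbf 1[j=q]\,w\qquad\text{for all } w\in C_{q,d_j}.
\end{equation}
The case $j=q$ has two consequences. First, $\Gamma_q$ is onto, so
\begin{equation}\label{eq:ker}
\dim\ker\Gamma_q=T-c_{q,d_q}\ge0.
\end{equation}
Averaging over the demands gives $\tau\ge1-\mu_R=\theta(1-\mu)$. Second, since any receiver may request any file, $\Phi_i$ is injective on $C_{q,i}$ for all $q$ and $i$. Then \eqref{eq:decode} yields
\begin{equation}\label{eq:cross}
\rank(B_q\tilde A_j)\le\dim U_{d_j}-c_{q,d_j}\qquad(j\ne q).
\end{equation}

Take a basis of $U_{d_j}$ in which each vector belongs to one transmitter. The map $B_j\tilde A_j$ has rank $c_{j,d_j}$, so it is injective on the span $D_j$ of some $c_{j,d_j}$ basis vectors. Let $A_j$ be the restriction of $\tilde A_j$ to $D_j$. These maps are still block diagonal. Hence, for $J=[K]$, each space $\X_r^j$ in \eqref{eq:flag} is a direct sum of $M$ pieces, one for each transmitter. The channel $H_j$ is injective on each piece, so by \eqref{eq:ker} each piece has dimension at most $\dim B_j\X_r^j+T-c_{j,d_j}$. Therefore
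\begin{equation}\label{eq:test}
\dim\X_r^j-M\dim B_j\X_r^j\le M(T-c_{j,d_j}).
\end{equation}

Apply Lemma~\ref{lem:rank} with $n=K$ and the weights of Lemma~\ref{lem:weights}. By \eqref{eq:cross} and \eqref{eq:test},
\[
\gamma\sum_jc_{j,d_j}\le\sum_j\sum_{i\ne j}(\dim U_{d_i}-c_{j,d_i})+M\Omega\sum_j(T-c_{j,d_j}).
\]
Average over all distinct demands, use \eqref{eq:avg}, and divide by $KF$. The result is
\[
\gamma(1-\mu_R)\le(K-1)(M\mu_T-1+\mu_R)+M\Omega(\tau-1+\mu_R).
\]
Since $\mu_T\le1/M$, we have $M\mu_T-1+\mu_R=\theta\mu$ and $1-\mu_R=\theta(1-\mu)$. By \eqref{eq:line}, the inequality says $\tau\ge\theta\ell_s(\mu)$. This holds for every $s$, which proves the first part of Theorem~\ref{thm:low}.

\subsection{Lower Bound for Arbitrary $\mu_T$}

The argument up to \eqref{eq:ker} did not use the bound on $\mu_T$, so we keep its notation and the bound $\tau\ge1-\mu_R$. Now let $D_j=C_{j,d_j}$, and let $A_j$ be the restriction of $\tilde A_j\Phi_{d_j}$ to $D_j$. By \eqref{eq:decode}, $B_jA_j$ is injective and $\rank(B_jA_i)\le F-c_{j,d_i}$ for $i\ne j$.

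Put $n=K-M+1$. For $I\subset[K]$ of size $n-1$ and $j\notin I$, the numbers $\dim\X_r(I,u)$ and $\dim B_j\X_r(I,u)$ are differences of ranks of matrices with entries polynomial in $u$. They therefore take constant values $\rho_r(I)$ and $g_r(I,j)$ on a nonempty Zariski-open set of $u$. The $M$ receivers outside $I$ have an invertible joint channel $(H_j)_{j\notin I}$. Evaluating at a common generic $u$ and using \eqref{eq:ker}, we get
\begin{equation}\label{eq:test2}
\rho_r(I)\le\sum_{j\notin I}\big(g_r(I,j)+T-c_{j,d_j}\big).
\end{equation}

For each $J\subseteq[K]$ of size $n$, apply Lemma~\ref{lem:rank} with a generic $t$. Then every $u^{(j)}$ in \eqref{eq:flag} is generic. Sum the inequalities over $J$. Each set $I$ occurs as $J\setminus\{j\}$ for exactly $M$ choices of $j$, so \eqref{eq:test2} gives
\[
\sum_J\sum_{j\in J}\Big[\rho_r(J\setminus\{j\})-Mg_r(J\setminus\{j\},j)\Big]\le\sum_J\sum_{j\in J}M(T-c_{j,d_j}).
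\]
Thus \eqref{eq:test} holds after summation over $J$ and $j$. Averaging over the demands as before, we obtain
\[
\gamma(1-\mu_R)\le(n-1)\mu_R+M\Omega(\tau-1+\mu_R),
\]
that is, $\tau\ge\ell_s(\mu_R)$. This completes the proof of Theorem~\ref{thm:low}.

\section{Conclusions}\label{sec:concl}

When the transmitters hold at most one copy of the library, caching aligned interference is optimal among linear schemes up to a factor that tends to 1 with $N_T$, uniformly in all other parameters. For one copy, the limiting tradeoff is given by Erlang's loss formula. Three questions remain open here. We have not shown that the lower bound holds for nonlinear schemes. At finite size we have not closed the gap between $\tL_n$ and $\tU_n$. For $\mu_T>1/N_T$, the bounds \eqref{eq:coop} limit the value of cooperation but do not determine it.

\section*{Appendix A: Proof of Lemma~\ref{lem:weights}}

For any weights, put $\delta_r=\omega_r-\omega_{r+1}$ and $\kappa_r=1-a\omega_r-\omega_{r+1}$. From
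\[
\frac{\varphi(N)}N=\frac{n\Omega(N)}N-\Omega(N)-a\Omega(N-1)+N-1
\]
and $\Omega(N)-N\omega_{N+1}=\sum_{r\le N}r\delta_r$, we get
\begin{equation}\label{eq:diff}
\frac{\varphi(N+1)}{N+1}-\frac{\varphi(N)}N=\kappa_N-\frac{n}{N(N+1)}\sum_{r=1}^Nr\delta_r.
\end{equation}
We choose the weights so that this difference vanishes for all $N\in[s]$.

If $s=n-1$, take $\omega_r=1/M$ for $r\le s$. Both terms on the right of \eqref{eq:diff} are 0 for $N<s$, and both are $1/M$ for $N=s$.

If $s\le n-2$, define positive numbers by $\hat\delta_1=2$, $\hat\kappa_1=n$ and, for $2\le N\le s$,
\[
\hat\delta_N=\frac{2\hat\kappa_{N-1}+a(N+1)\hat\delta_{N-1}}{n-N-1},\qquad
\hat\kappa_N=\hat\kappa_{N-1}+\hat\delta_N+a\hat\delta_{N-1}.
\]
Let $\Lambda=M\sum_{N=1}^s\hat\delta_N+n-2$ and $\omega_r=\Lambda^{-1}\sum_{N=r}^s\hat\delta_N$. These weights decrease, $\omega_1\le1/M$, and $\delta_N=\hat\delta_N/\Lambda$. We have $\kappa_1=1-M\omega_1+\delta_1=n/\Lambda$ and $\kappa_N-\kappa_{N-1}=\delta_N+a\delta_{N-1}$. Hence $\kappa_N=\hat\kappa_N/\Lambda$ for $N\in[s]$. The recursion gives $2\kappa_1=n\delta_1$ and $(N+1)\kappa_N-(N-1)\kappa_{N-1}=n\delta_N$. Multiplying by $N$ and summing yields $N(N+1)\kappa_N=n\sum_{r\le N}r\delta_r$, as required.

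In both cases $\varphi(N)=\gamma N$ for $N\le s+1$, where $\gamma=\varphi(1)=(n-1)\omega_1>0$. For $N\ge s+1$, the difference $\varphi(N)-\gamma N$ equals the convex quadratic
\[
\chi(N)=(n-MN)\Omega+N(N-1)-\gamma N.
\]
We have $\chi(s+1)=0$, and $\varphi(s)=\gamma s$ gives $\chi(s)=-as\omega_s<0$. So $\chi(N)\ge0$ for all $N\ge s+1$.

To prove \eqref{eq:tight}, multiply $\varphi(N)=\gamma N$ by $\binom nN/n$. This gives
\[
e_N\Omega(N)-a\,e_{N-1}\Omega(N-1)+(N-1)e_{N-1}=\gamma e_{N-1}.
\]
For $r\le s$, multiply by $a^{r+1-N}$ and sum over $N\in[r+1]$. The first two terms telescope, leaving $e_{r+1}\Omega(r+1)+(n-1)\beta_r=\gamma\alpha_r$. For $r\in\{s-1,s\}$ we have $\Omega(r+1)=\Omega$, which proves \eqref{eq:tight}.

Finally, \eqref{eq:diff} at $N=s$ reads $1-a\omega_s=n\Omega/(s(s+1))$. Since $\omega_s\le\Omega/s$, this implies \eqref{eq:Omega}. \hfill$\square$

\section*{Appendix B: Gap (Proof of Corollary~\ref{cor:gap})}

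The definitions and Pascal's rule give
\begin{equation}\label{eq:ident}
\beta_r+\beta_{r-1}=\alpha_{r-1},\qquad f_r=M\alpha_{r-1}+e_r=\sum_{m=0}^ra^{r-m}\binom nm.
\end{equation}
Binomial coefficients are log-concave, so $\alpha_{r-1}/e_r=\sum_{m=1}^ra^{m-1}e_{r-m}/e_r$ increases strictly with $r$. By \eqref{eq:ident}, $\mu_r$ increases strictly and stays below $1/M$. Next, $(n-1)\beta_r/\alpha_r$ is the mean of $m$ under the weights $a^{-m}e_m$ on $\{0,\dots,r\}$. This mean is at most $r$ and increases strictly with $r$, so $\mu'_r$ increases strictly as well.

Let $\mu\in[\mu_{s-1},\mu_s]$, and take the weights of Lemma~\ref{lem:weights} for this $s$. The function $\tU_n-\ell_s$ is affine on this interval, so it suffices to bound it at the ends. For $r\in\{s-1,s\}$, equations \eqref{eq:tight}, \eqref{eq:line} and \eqref{eq:ident} give
\begin{equation}\label{eq:gapexact}
\tau_r-\ell_s(\mu_r)=\frac{(n-1)\beta_{r-1}}{M\Omega f_r}.
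\end{equation}
This is 0 for $r\le1$. For $r\ge2$ we have $(n-1)\beta_{r-1}\le s\alpha_{r-1}$. Since $\binom nm=\frac nme_{m-1}$, \eqref{eq:ident} also gives $f_r\ge\max\{M,n/s\}\,\alpha_{r-1}$. By \eqref{eq:Omega},
\[
\frac{(n-1)\beta_{r-1}}{\Omega f_r}\le\frac{\alpha_{r-1}}{f_r}\Big(a+\frac n{s+1}\Big)\le2.
\]
Thus $\tU_n\le\tL_n+2/M$ on $[0,\mu_{n-1}]$. On this interval $\tL_n\ge1-\mu>a/M$, so $\tU_n/\tL_n\le1+2/a=(M+1)/(M-1)$.

On $[\mu_{n-1},1]$ we have $\tU_n=1-\mu\le\tL_n$. By \eqref{eq:gapexact}, $\tU_n=\ell_1\le\tL_n$ on $[0,\mu_1]$, where $\mu_1=1/(M+n-1)$. The statements about $\tl$ now follow from Theorems~\ref{thm:ach} and~\ref{thm:low}. \hfill$\square$

\section*{Appendix C: Large Networks (Proof of Theorem~\ref{thm:erlang})}

By Corollary~\ref{cor:gap}, it suffices to show that $\tU_n(\mu)\to\Theta_\lambda(\nu)$ when $M\to\infty$, $n/M\to\lambda>0$ and $M\mu\to\nu$. We then apply this with $n=N_R$ and with $n=N_R-N_T+1$.

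Let $R_s=\sum_{m\le s}\lambda^m/m!$ and $R_{-1}=0$. For fixed $s$ we have $a^{-s}e_s\to\lambda^s/s!$, $a^{-s}\alpha_s\to R_s$ and $a^{-s}f_s\to R_s$. Therefore
\[
M\mu_s\to\frac{R_{s-1}}{R_s}=1-E_s(\lambda),\qquad
\tau_s\to\frac{R_{s+1}}{R_s}=\frac1{1-E_{s+1}(\lambda)}.
\]
If $\nu<1$, choose $s$ with $1-E_s(\lambda)>\nu$. Eventually $\mu<\mu_s$, and convergence of the first $s+1$ corners proves the claim.

Now let $\nu\ge1$. At the corner $\mu_r$, the excess $\tU_n(\mu_r)-(1-\mu_r)$ equals $e_{r+1}/(Mf_r)$. It is nonincreasing in $r$, again by log-concavity. For any fixed $s$ we eventually have $\mu>\mu_s$, and so
\[
0\le\tU_n(\mu)-(1-\mu)\le\frac{e_{s+1}}{Mf_s}\longrightarrow\frac{\lambda^{s+1}}{(s+1)!\,R_s}.
\]
The right side tends to 0 as $s\to\infty$, and $\mu\to0$. Hence $\tU_n(\mu)\to1$. \hfill$\square$

\end{document}
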